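# Factorized soliton–antisoliton scattering in the relativistic Calogero–Moser system with any number of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haworth and Ruijsenaars constructed an isometric eigenfunction transform for one particle and one antiparticle in the hyperbolic relativistic Calogero–Moser system, at the couplings $b\in\{a_+,2a_+,\dots\}$. We construct such a transform for $n$ particles and $m$ antiparticles, for all $n,m$ and all interacting couplings $0<b<a_-+a_+/2$. It is unitary for $b<a_-$. It is also the incoming wave operator, and its $S$-matrix is the product of the two-body matrices, with reflection. Every sine-Gordon coupling $b=a_+/2$ lies in the interval considered.

## 1. Introduction

### Previous results

The system depends on two lengths $a_\pm>0$ and a coupling $b$.

*One particle and one antiparticle.* Ruijsenaars [R00] treated the reflectionless couplings $b\in\{a_-,2a_-,\dots\}$. For $b\in\{a_+,2a_+,\dots\}$, Haworth and Ruijsenaars [HwR, §4] proved that the transform is isometric if $b<a_-+a_+/2$. It is unitary if $b\le a_-$, and otherwise misses one bound state. Haworth's thesis [Ha] develops the two-body theory for general couplings in a polytope of parameters.

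*Any number of particles of equal charge.* Hallnäs and Ruijsenaars constructed joint eigenfunctions [HR1] and proved their factorized asymptotics [HR3]. Belousov, Derkachov, Kharchev and Khoroshkin proved duality, unitarity and coupling reflection [B2, B3, B4]; see also [BK].

The introduction of [HwR] recalls the long-standing conjecture that the many-particle system with both charges has a factorized $S$-matrix; see also [R01]. I know of no earlier Hilbert space theory for an interacting system of this kind with three or more particles.

### The theorem

Let $G$ be the hyperbolic gamma function, normalized as in [HwR]. Put
$$a=\tfrac12(a_++a_-),\quad \alpha=\frac{2\pi}{a_+a_-},\quad s(z)=\sinh\frac{\pi z}{a_-},\quad c(z)=\frac{G(z+ia-ib)}{G(z+ia)}.$$
The two-body amplitudes of [HwR] are
$$\mathsf u(z)=-\frac{c(z)}{c(-z)},\qquad \mathsf t(z)=\frac{s(z)\,\mathsf u(z)}{s(ib-z)},\qquad \mathsf r(z)=\frac{s(ib)\,\mathsf u(z)}{s(ib-z)}.$$

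Fix $n,m\ge1$. Put $N=n+m$ and $P=S_n\times S_m\subset S_N$. Label the charges by $\varepsilon=(1^n,0^m)$, and let $\Sigma$ be the set of rearrangements of $\varepsilon$. Write $x_{jk}=x_j-x_k$ and $x_w=(x_{w(1)},\dots,x_{w(N)})$. Let $s_j$ be the simple transpositions and $w_0$ the longest permutation. Set
$$\mathcal C=\{y_1>\dots>y_N\},\qquad \mathcal C_P=\{u_1>\dots>u_n,\ u_{n+1}>\dots>u_N\},$$
$$\mathcal H=L^2(\mathcal C_P),\qquad \hat{\mathcal H}=L^2(\mathcal C;\mathbb C^\Sigma).$$

The Hamiltonians are $H_r=\tilde W^{1/2}D_r\tilde W^{-1/2}$, $1\le r\le N$, where
$$D_r=\sum_{|I|=r}\ \prod_{j\in I,\,k\notin I}\frac{h_{jk}(u_{jk}-ib)}{h_{jk}(u_{jk})}\ \prod_{j\in I}e^{-ia_-\partial_{u_j}},$$
$$\tilde W(u)=\prod_{j<k}\big|c\big(u_{jk}-ia_+\varepsilon_{jk}/2\big)\big|^{-2}.$$
Here $h_{jk}(z)$ is $\sinh(\pi z/a_+)$ for equal charges and $\cosh(\pi z/a_+)$ for opposite charges.

Define matrices $\mathsf S_j(z)$ on $\mathbb C^\Sigma$, unitary for real $z$, by
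$$(\mathsf S_j(z)\phi)_\sigma=\begin{cases}-\mathsf u(z)\phi_\sigma,&\sigma_j=\sigma_{j+1},\\ \mathsf t(z)\phi_{s_j\sigma}-\mathsf r(z)\phi_\sigma,&\sigma_j\ne\sigma_{j+1}.\end{cases}$$
Along reduced words put $\mathsf S_{\rm id}=1$ and $\mathsf S_{ws_j}(y)=\mathsf S_w(y)\mathsf S_j(y_{w(j)}-y_{w(j+1)})$. By the Yang–Baxter equations, the choice of word is immaterial.

For $u\in\mathcal C_P$, let $u^\uparrow$ be its increasing rearrangement, and let $\sigma(u)\in\Sigma$ list the charges from left to right. Free incoming and outgoing states are described by the contractions $\mathcal J_\mp:\hat{\mathcal H}\to\mathcal H$,
$$(\mathcal J_-\phi)(u)=(a_+a_-)^{-N/2}\int_{\mathcal C}e^{i\alpha u^\uparrow\cdot y}\phi_{\sigma(u)}(y)\,dy,$$
$$(\mathcal J_+\phi)(u)=(a_+a_-)^{-N/2}\int_{\mathcal C}e^{i\alpha u^\uparrow\cdot y_{w_0}}\phi_{\sigma(u)}(y)\,dy.$$

**Theorem.** *Let $0<b<a_-+a_+/2$ and $b\neq a_-$. The functions $\Psi=(\Psi_\sigma)_{\sigma\in\Sigma}$ defined in (4.4) have the following properties.*

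**(a)** *With $e_r$ the elementary symmetric polynomials,*
$$H_r\Psi=e_r(e^{2\pi y_1/a_+},\dots,e^{2\pi y_N/a_+})\Psi,\qquad \Psi(u,y)=\mathsf S_w(y)\Psi(u,y_w).$$

**(b)** *The transform*
$$(\mathcal F\phi)(u)=(a_+a_-)^{-N/2}\int_{\mathcal C}\sum_\sigma\Psi_\sigma(u,y)\phi_\sigma(y)\,dy,\qquad \phi\in C_c(\mathcal C;\mathbb C^\Sigma),$$
*extends to an isometry $\hat{\mathcal H}\to\mathcal H$.*

**(c)** *If $b<a_-$, then $\mathcal F$ is unitary.*

**(d)** *Let $\mathsf E(y)=\sum_j\omega(y_j)$, where $\omega$ is smooth and real with $\omega''>0$, for example $\omega(y)=2\cosh(2\pi y/a_+)$. For every $\phi\in\hat{\mathcal H}$,*
$$\lim_{t\to-\infty}\|(\mathcal F-\mathcal J_-)e^{-it\mathsf E}\phi\|=0,\qquad \lim_{t\to+\infty}\|(\mathcal F-\mathcal J_+\mathsf S_{w_0}^{\,T})e^{-it\mathsf E}\phi\|=0.$$

Thus $\mathcal F$ realizes the $H_r$ as commuting self-adjoint operators on its range. The scattering matrix $\mathsf S_{w_0}^T$ is a product of $N(N-1)/2$ two-body matrices. The omitted value $b=a_-$ is the free case.

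For $n=m=1$, $\mathcal F$ is the transform of [HwR], up to the centre-of-mass motion and a sign convention. **The new content is the theorem for all $N\ge3$.** For $b>a_-$, bound-state channels are expected, and I do not describe the orthogonal complement of the range.

The method is to build a nonsymmetric eigenfunction from the equal-charge one, prove an inversion formula for it, and move the contour to a place where the weight is positive. The algebraic framework is Cherednik's theory of difference Fourier transforms [Ch]. Self-dual nonsymmetric kernels for $|q|<1$ appear in [Ch, St, vMS]; here $|q|=1$.

## 2. The equal-charge function

Put
$$b^*=2a-b,\quad \Lambda=\mathbb Z_{\ge0}a_++\mathbb Z_{\ge0}a_-,\quad \nu=\frac{\pi\operatorname{Re}b}{a_+a_-},\quad \tau=e^{i\pi b/a_-},\quad v(z)=\frac{s(z+ib)}{s(z)},$$
$$C(x)=\prod_{j<k}c(x_{jk}),\qquad W(x)=\frac1{C(x)C(-x)},\qquad \eta(x)=\prod_{j\ne k}G(x_{jk}+ia-ib).$$
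For $0<\operatorname{Re}b<2a$, define $J_1=e^{i\alpha xy}$ and
$$J_N(b;x,y)=\frac{\big(G(ib-ia)/\sqrt{a_+a_-}\big)^{N-1}}{(N-1)!}\int_{\mathbb R^{N-1}}e^{i\alpha y_N(\sum x_j-\sum z_k)}\prod_{j,k}\frac{G(x_j-z_k-ib/2)}{G(x_j-z_k+ib/2)}\,W(z)J_{N-1}(b;z,y')\,dz,$$
where $y'=(y_1,\dots,y_{N-1})$. Let $R(x,y)=\eta(y)J_N(b;x,y)$. We use four published facts. In the notation of [B2–B4, BK], $J_N=\Psi_\lambda(x)$ with $g=b$ and $\lambda=y/a_+a_-$.

**(R1)** [B2, Thm 5; B4, Thm 5]. The function $R$ is symmetric in $x$, and
$$R(x,y)=R(y,x)=R(-x,-y),\qquad R(b;x,y)=\eta(x)\eta(y)R(b^*;x,y).$$
For real $b$, the integral also gives $\overline{R(\bar x,\bar y)}=R(x,-y)$.

**(R2)** [HR1; B2, Thm 1]. For $\delta=\pm$ and $\operatorname{Re}b<a_\delta$, we have $D_r^\delta R=e_r(e^{2\pi y/a_\delta})R$, where
$$D^\delta_r=\sum_{|I|=r}\ \prod_{j\in I,k\notin I}\frac{\sinh(\pi(x_{jk}-ib)/a_\delta)}{\sinh(\pi x_{jk}/a_\delta)}\prod_{j\in I}e^{-ia_{-\delta}\partial_{x_j}}.$$

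**(R3)** [B3]. For real $b$, let $\mathcal Rf(y)=\int_{\mathcal C}f(x)R(x,y)W(x)\,dx$. Then $(a_+a_-)^{-N/2}\mathcal R$ is unitary on $L^2(\mathcal C,W)$.

**(R4)** [HR3, Thm 2.4], combined with (R1) as in [B4]. Let $b$ be real and $\mathcal O\subset\mathcal C$ compact. Let $y$ range over a compact set of real vectors with distinct entries. For some $\gamma>0$, uniformly in $x\in t\mathcal O$ as $t\to\infty$,
$$e^{\nu\sum_{j<k}x_{jk}}R(x,y)=\sum_wC(y_w)e^{i\alpha x\cdot y_w}+O(e^{-\gamma t}).$$

We also need a continuation of $R$ with bounds. We allow all parameters with $0<\operatorname{Re}b<2a$, except those with $a_+=a_-=\operatorname{Re}b$. Parameters are *generic* if $a_+,a_-,b$ are linearly independent over $\mathbb Q$. A *tube* is a set on which the imaginary parts of the variables are bounded.

Call a family $f$ of meromorphic functions *tame* if, for each tube and each compact parameter set, there is a finite product $\Pi$ of forms
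$$x_{jk}-i(l_1a_++l_2a_-+l_3b),\qquad y_{jk}-i(l_1a_++l_2a_-+l_3b),\qquad l_1,l_2,l_3\in\mathbb Z,$$
such that $\Pi f$ is holomorphic and uniformly $O(e^{K(|x|+|y|)})$ for some $K$. We also require $\Pi f$ to be continuous in the parameters and holomorphic in $b$. The standard properties of $G$ show that $W$ and $\eta$ are tame.

**Division principle.** If some factors of $\Pi$ are not needed for generic parameters, they can be removed for all parameters, with the same type of bound. Indeed, if $x_{jk}-\zeta$ divides a holomorphic function $h$, the maximum principle bounds the quotient by the supremum of $|h|$ on a disc of radius $2$ in $x_j$. Montel's theorem then handles limits of parameters.

Global meromorphy of $R$ was proved for $N\le3$ in [HR2]. Here is a proof for all $N$.

**Lemma 2.1.** *$R$ is tame, with poles only at $x_{jk},y_{jk}\in\pm i(b^*+\Lambda)$. For $y$ in a compact subset of $\mathbb R^N$ and $x$ in a tube,*
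$$\Pi(x)R(x,y)=O\big((1+|x|)^Ke^{-\nu\sum_{j<k}|\operatorname{Re}x_{jk}|}\big).\tag{2.1}$$

*Proof.* Since $R$ is symmetric in $a_\pm$, assume $a_+\le a_-$. In Steps 1–3 assume $\operatorname{Re}b<a_-$. Working locally in the parameters, fix $k_0$ with $a_+<k_0<\operatorname{Re}b^*$.

*Step 1: an initial bound.* For $x\in\mathbb R^N$ and $z\in\mathbb R^{N-1}$, put $\delta(t)=\#\{x_j<t\}-\#\{z_k<t\}$. Then
$$\sum_{j,k}|x_j-z_k|-\sum_{j<k}|x_{jk}|-\sum_{j<k}|z_{jk}|=\int\delta(\delta-1)\,dt\ge2\sum_k\operatorname{dist}(z_k,[\min x,\max x]).$$
For $|\operatorname{Im}x_j|\le k_0/2$, each $G$-quotient in $J_N$ is $O(e^{-\nu|\operatorname{Re}x_j-z_k|})$. Also $W(z)=O(e^{2\nu\sum|z_{jk}|})$. Induction on $N$ therefore gives holomorphy for $\operatorname{Im}y$ small, with the bound
$$K(1+|x|)^K\exp\Big(K|y|+K|\operatorname{Im}y||x|-\nu\sum_{j<k}|\operatorname{Re}x_{jk}|\Big).\tag{2.2}$$
Translating all $x_j$ by $\zeta$ multiplies $R$ by $e^{i\alpha\zeta\sum y_j}$. So the bound holds for $\operatorname{Im}x$ in compact subsets of $Q_0=\{\xi:\max\xi-\min\xi<k_0\}$.

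*Step 2: continuation in $x$.* Call a connected open set $Q\supset Q_0$ *good* if $R$ continues meromorphically to $\mathbb R^N+iQ$, with only the stated $x$-poles, and satisfies (2.2) over compact subsets after these poles are cleared.

By Bochner's tube theorem [Hö, Thm 2.5.10], the convex hull of a good set is good. To see that the bound persists, note that the extension of a holomorphic function $h$ takes no new values, as one sees by extending $1/(h-\zeta)$. Apply this to $\Pi R\,e^{-(x-x_0)^2}$ with $x_0$ real, and evaluate at $\operatorname{Re}x=x_0$.

The union of two convex good sets is good. Hence there is a largest convex good set $Q$. It is invariant under $S_N$ and under translation along $(1,\dots,1)$. Let $g$ be its Minkowski functional, let $\mathbf e_I$ be the indicator vector of $I$, and put $g_r=g(\mathbf e_{[r]})$, where $[r]=\{1,\dots,r\}$. Then $g_0=g_N=0$.

Suppose $Q\ne\mathbb R^N$. Take the smallest $r$ maximizing $g_r$, and put $k_1=1/g_r\ge k_0$. If $|I|=r$ and $l=|I\setminus[r]|>0$, then
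$$g(\mathbf e_{[r]}+\mathbf e_I)\le g_{r-l}+g_{r+l}<2g_r.$$
So $(k_1-a_+)\mathbf e_{[r]}+a_+\mathbf e_I$ and $(k_1-a_+)\mathbf e_{[r]}$ lie in $Q$. By (R1) and (R2),
$$\sum_{|I|=r}\ \prod_{j\in I,k\notin I}v(x_{jk})\;R(x+ia_+\mathbf e_I,y)=e_r(e^{-2\pi y/a_-})R(x,y).$$
Solving for the term $I=[r]$ continues $R(x',y)$, where $x'=x+ia_+\mathbf e_{[r]}$, to $\operatorname{Im}x'$ in a small ball about $k_1\mathbf e_{[r]}$. We check the poles.

- If $j\le r<k$, then $\operatorname{Im}x'_{jk}>a_+$. Hence both the zeros of $v(x_{jk})$ and the poles of the other terms lie in $x'_{jk}\in i(b^*+\Lambda)$.
- For any other pair, the only possible pole is a simple one at $x'_{jk}=0$. It cancels because the expression is symmetric in $x_j,x_k$.

Since $v^{\pm1}$ is bounded at infinity in tubes, (2.2) persists. The union of $Q$ and the ball is therefore good. This contradicts maximality, so $Q=\mathbb R^N$.

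*Step 3: both variables.* By self-duality, the same holds with $x$ and $y$ exchanged. Bochner's theorem in $\mathbb C^{2N}$ gives joint continuation with exponential bounds. All estimates are locally uniform in the parameters, so Vitali's theorem gives the required dependence on them.

*Step 4: the remaining couplings.* If $\operatorname{Re}b>a_+$, apply Steps 1–3 to $b^*$ and use (R1). This gives tameness and (2.1), with possible extra poles at $\pm i(b+\Lambda)$. These are absent for $\operatorname{Re}b<a_-$. They are therefore absent for all $b$ when $a_+<a_-$, by analyticity in $b$, and when $a_+=a_-$, by continuity. ∎

By the same analyticity and continuity, (R2) holds for all allowed parameters.

## 3. A self-dual nonsymmetric kernel

Put $X_j=e^{2\pi x_j/a_-}$, $Z_j=e^{2\pi y_j/a_-}$ and $q=e^{2\pi ia_+/a_-}$. Let $(wf)(x)=f(x_w)$, and extend the indices by $x_{j+N}=x_j-ia_+$. Define
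$$T_j^{\pm1}=\tau^{\pm1}+v(x_{j,j+1})(s_j-1),\qquad (\Omega f)(x)=f(x_2,\dots,x_{N+1}),$$
$$Y_j=T_{j-1}\cdots T_1\,\Omega\,T_{N-1}^{-1}\cdots T_j^{-1}.$$
We use the following standard identities [Ch, M].

- $T_1,\dots,T_{N-1}$ satisfy the braid relations, and $T_jf=\tau f$ if and only if $s_jf=f$. With indices modulo $N$, $\Omega T_j=T_{j+1}\Omega$.
- The $Y_k$ commute. For $j<N$ we have $Y_{j+1}=T_jY_jT_j$, and $T_j$ commutes with $Y_k$ for $k\ne j,j+1$. The $X_k$ obey the same relations and, together with the $T_j$, represent the affine Hecke algebra faithfully.
- On symmetric functions, $e_r(Y)=D^-_r$.
- The Knop–Sahi operator [Kn, Sa], in the form $\Phi=T_{N-1}\cdots T_1X_1$, satisfies
$$Y_j\Phi=\Phi Y_{j+1}\ (j<N),\qquad Y_N\Phi=q^{-1}\Phi Y_1,\qquad T_j\Phi=\Phi T_{j+1}\ (j<N-1).$$

Let $T_w$ and $\bar T_w$ be the products of the $T_j$, respectively the $T_j^{-1}$, along a reduced word for $w$. Put $d=\ell(w_0)$ and $V(x)=\prod_{j<k}v(-x_{jk})$. The Hecke symmetrizer is
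$$U=\sum_w\tau^{\ell(w)-d}T_w=\sum_w\tau^{d-\ell(w)}\bar T_w,\qquad Uf=\sum_ww(Vf).\tag{3.1}$$
It satisfies $UT_j=T_jU=\tau U$. The same formulas for $P$ define $d_P=d-nm$, $V_P$ and $U_P$. A superscript $x$ or $y$ indicates the variable on which an operator acts.

Call $\zeta\in(\mathbb C^*)^N$ *regular* if $\zeta_j/\zeta_k\notin\{1,\tau^2\}$ for $j\ne k$. For such $\zeta$, the space of meromorphic solutions of $e_r(Y)f=e_r(\zeta)f$, $1\le r\le N$, is the direct sum of the $Y$-eigenspaces with eigenvalues $\zeta_w$. The projection onto the eigenvalue $\zeta$ is $\prod_{j<k}(Y_j-\zeta_k)/(\zeta_j-\zeta_k)$.

On this space put
$$v_j(Y)=\frac{\tau Y_j-\tau^{-1}Y_{j+1}}{Y_j-Y_{j+1}},\qquad \hat s_j=1+v_j(Y)^{-1}(T_j-\tau).$$
Identities in $X,T$ remain true in $Y,T$. So the $\hat s_j$ generate an action of $S_N$ that permutes the eigenspaces, and $U=\sum_w\hat w\,V(Y)$. In particular:
$$U\text{ is injective on each }Y\text{-eigenspace with regular eigenvalue.}\tag{3.2}$$

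Define the tame function
$$E(x,y)=\prod_{j<k}\frac{Y^x_j-Z_k}{\tau^{-1}Z_j-\tau Z_k}\,R(x,y).\tag{3.3}$$
Thus $V(y)E(\cdot,y)$ is the component of $R(\cdot,y)$ with eigenvalue $Z$. Let $(\iota f)(x)=f(-x_{w_0})$.

**Proposition 3.1.** *We have*
$$Y^x_jE=Z_jE,\quad T^x_jE=T^y_jE\ (j<N),\quad U^xE=U^yE=R,\quad \iota^xE=\iota^yE,\quad E(x,y)=E(y,x).$$
*The poles of $E$ lie on the hyperplanes*
$$x_{jk}\text{ or }y_{jk}\in i(b^*+\Lambda)\ \cup\ i(b-a_--\Lambda),\qquad j<k.\tag{3.4}$$

*Proof.* We may assume $Z$ regular. The first identity is clear.

Since $\hat s_jR=R$, the operator $\hat s_j$ sends $V(y)E(\cdot,y)$ to $V(y_{s_j})E(\cdot,y_{s_j})$. Substituting in $T_j=\tau+v_j(Y)(\hat s_j-1)$ gives $T_j^xE=T_j^yE$. Hence $U^xE=U^yE$, and the latter is the sum of the components of $R$.

We have $\iota T_j\iota=T_{N-j}$ and $\iota\Omega\iota=\Omega^{-1}$, so $\iota Y_j\iota=Y_{N+1-j}^{-1}$. Thus $\iota^x\iota^yE$ has eigenvalue $Z$ and symmetrization $R$. By (3.2) it equals $E$.

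For self-duality we may take generic parameters, by continuity. Put $F=U^x\Phi^xE$. The relations for $\Phi$ show that $F$ is symmetric in $y_2,\dots,y_N$, and that $e_r(Y^x)F=e_r(q^{-1}Z_1,Z_2,\dots,Z_N)F$.

On functions symmetric in the last $N-1$ variables, (3.1) reads
$$Uf=\beta_0\sum_jA_j\cdot(1\,j)f,\qquad A_j(x)=\prod_{k\ne j}v(-x_{jk}),$$
with a constant $\beta_0\ne0$. Moreover $\sum_jA_jX_j=\tau^{1-N}e_1(X)$: the sum is a symmetric polynomial of degree one, and the constant follows from $X_1\to\infty$. Using (R2) in the variable $y$, we obtain
$$U^yF=\tau^{N-1}U^x(X_1R)=\beta_0e_1(X)R=U^y\Omega^yR.$$
Therefore
$$\sum_jA_j(y)\,(F-\Omega^yR)(x,y_{(1\,j)})=0.$$
Since $q\ne1$, the summands have different $e_1(Y^x)$-eigenvalues. Hence $F=\Omega^yR$.

Now $\Phi^xE$ and $\Omega^yE$ have the same $Y^x$-eigenvalue and the same symmetrization, so they are equal by (3.2). With $T^xE=T^yE$, this gives $Y_1^yE=X_1E$, and then $Y_j^yE=X_jE$ for all $j$. One more application of (3.2) yields $E(y,x)=E(x,y)$.

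It remains to locate the poles. By (3.3), the $y$-poles lie at $y_{jk}\in\pm i(b^*+\Lambda)$ or $y_{jk}\in i(b+\mathbb Za_-)$, $j<k$. The $x$-poles lie at $x_{jk}\in i(\mathbb Za_++\mathbb Za_-)$ or $x_{jk}\in\pm i(b^*+\Lambda)+i\mathbb Za_+$. By self-duality, a pole must occur in both lists. For generic parameters, $i(b+la_-)$ is in the second list only if $l\le-1$. This gives (3.4), and the division principle extends it to all parameters. ∎

Put $\theta=a_+\varepsilon/2$. Two consequences of (3.4) account for the ranges of $b$ in the theorem.

**(P1)** If $0<b<a_-$, then $E$ is holomorphic near $\mathcal T\times\mathcal T$, where
$$\mathcal T=\{\operatorname{Im}x_1\ge\dots\ge\operatorname{Im}x_N\ge\operatorname{Im}x_1-a_+\}.$$

**(P2)** Suppose a tame function of $x$ has poles as in (3.4) and is $P$-symmetric. For $j,k$ in the same block, symmetry and the division principle confine its poles to $x_{jk}\in\pm i(b^*+\Lambda)$. Hence it is holomorphic near $\mathbb R^N+i\theta$ whenever $0<\operatorname{Re}b<a_-+a_+/2$.

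## 4. The mixed-charge eigenfunctions

Set $L=T_{w_0}^{-1}\iota$. It commutes with $T_1,\dots,T_{N-1}$, and $\iota$ commutes with $T_{w_0}$.

**Lemma 4.1.** $U(f\cdot Lg)(y)=\sum_w(\bar T_wf)(y)\,(\bar T_wg)(-y)$.

*Proof.* Let $z=y_{j,j+1}$. For any $h$, the definition of $T_j$ gives
$$\binom{h}{T_j^{-1}h}(y_{s_j})=\mathsf M(z)\binom{h}{T_j^{-1}h}(y),\qquad \mathsf M(z)=\frac1{s(ib+z)}\begin{pmatrix}s(ib)e^{\pi z/a_-}&s(z)\\ s(z)&s(ib)e^{-\pi z/a_-}\end{pmatrix}.\tag{4.1}$$
We have $\mathsf M(z)^T\mathsf M(-z)=1$. Pairing $w$ with $s_jw$ shows that the right side of the lemma is symmetric in $y$, as the left side is.

Both sides are linear combinations of the values $f(y_w)$. By symmetry it suffices to compare the coefficients of $f(y_{w_0})$. On the right only $w=w_0$ contributes. On both sides the coefficient is $V(y_{w_0})(T_{w_0}^{-1}g)(-y)$. ∎

For $\sigma\in\Sigma$, let $w_\sigma$ be the shortest permutation mapping $\{1,\dots,n\}$ onto $\{j:\sigma_j=1\}$. For a $P$-symmetric function $f(y)$ define
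$$f_\sigma=e^{\pi\sigma\cdot y/a_-}\,\bar T_{w_\sigma}f.$$
If $\sigma_j=\sigma_{j+1}$, then $s_jw_\sigma=w_\sigma s_k$ with $s_k\in P$, so $f_\sigma$ is $s_j$-invariant. Otherwise (4.1) gives
$$f_\sigma(y_{s_j})=\frac{s(ib)f_\sigma(y)+s(z)f_{s_j\sigma}(y)}{s(ib+z)}.\tag{4.2}$$
It follows that $\sum_\sigma f_\sigma(y)g_\sigma(-y)$ is symmetric in $y$. For real $b$ and $y$, the functions $\overline{f_\sigma(-y)}$ also satisfy (4.2). Since (4.2) determines every component from the $\varepsilon$-component,
$$g_\varepsilon(y)\equiv\overline{f_\varepsilon(-y)}\quad\Longrightarrow\quad g_\sigma(y)\equiv\overline{f_\sigma(-y)}\ \text{ for all }\sigma.\tag{4.3}$$

The function $E_P=U_P^xE=U_P^yE$ is $P$-symmetric in each variable. Define
$$\chi_\sigma(u,y)=\tau^{nm/2}\big(E_P(u+i\theta,\cdot)\big)_\sigma(y),\qquad \Psi_\sigma(u,y)=\frac{\tilde W(u)^{1/2}}{C(-y)}\,\chi_\sigma(u,y),\tag{4.4}$$
where $\tau^{1/2}=e^{i\pi b/2a_-}$. By (P2), $\Psi$ is continuous for real $u$ and real $y$ with distinct entries.

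**Proof of (a).** The operator $D_r^+$ is symmetric and has $ia_+$-periodic coefficients, while $v$ is $ia_-$-periodic. So $D_r^+$ commutes with the $T_j$ and $\Omega$, and $D_r^+E=e_r(e^{2\pi y/a_+})E$. The eigenvalue is symmetric in $y$, so it commutes with the $T_j^y$. Under $x=u+i\theta$, the operator $D_r^+$ becomes $D_r$. This gives $D_r\chi_\sigma=e_r(e^{2\pi y/a_+})\chi_\sigma$, which is the first assertion.

The second assertion follows from (4.2) and $C(-y_{s_j})/C(-y)=-\mathsf u(y_{j,j+1})$. ∎

*The case $n=m=1$.* Here $R$ is a centre-of-mass plane wave times the conical function $\mathcal R_{\rm ren}$ of [HwR]. Omit that plane wave and write $u=u_{12}$, $y=y_{12}$. Then (3.3) gives
$$\chi_{(1,0)}=\frac{e^{\pi(ib-y)/2a_-}\mathcal R_{\rm ren}(u+ia_+/2,y)-e^{\pi(y-ib)/2a_-}\mathcal R_{\rm ren}(u-ia_+/2,y)}{2s(ib-y)}.$$
So $\Psi_{(1,0)}$ is the function $\psi(b;u,y)$ of [HwR]. By (a) and [HwR, Prop. 2.1], $\Psi_{(0,1)}=\psi(b;-u,y)$.

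For real $b$, define the antilinear involution
$$(\kappa f)(x)=\overline{f(\bar x_n+ia_+,\dots,\bar x_1+ia_+,\bar x_N,\dots,\bar x_{n+1})}.$$
If $f$ is $P$-symmetric, then $\kappa f=\bar f$ on $\mathbb R^N+i\theta$.

**Lemma 4.2.** *For real $b,u,y$, we have $\overline{\chi_\sigma(u,y)}=\chi_\sigma(u,-y)$.*

*Proof.* Direct substitution gives $\kappa\Omega\kappa=\Omega^{-1}$ and $\kappa T_j\kappa=T_{n-j}^{-1}$, with indices modulo $N$. Put $A=T_1\cdots T_{n-1}$ and $A'=T_{n+1}\cdots T_{N-1}$. Then
$$\kappa Y_1\kappa=T_n\cdots T_{N-1}\Omega^{-1}A=A^{-1}Y_1^{-1}A,$$
$$\kappa Y_{n+1}\kappa=\Omega^{-1}T_1^{-1}\cdots T_n^{-1}A'=A'^{-1}Y_{n+1}^{-1}A'.$$
Let $w_P$ be the longest element of $P$, and put $\Theta=T_{w_P}\kappa$. The element $T_{w_P}A^{-1}$ is a word not involving $T_1$. The element $T_{w_P}A'^{-1}$ is a word not involving $T_n$ or $T_{n+1}$. Hence $\Theta Y_j=Y_j^{-1}\Theta$ for $j=1,n+1$. Since $\Theta T_j=T_j^{-1}\Theta$ for $s_j\in P$, the same holds for every $j$.

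Next, $Y_1\cdots Y_n=(\Omega T_{N-1}^{-1}\cdots T_n^{-1})^n$ equals $\Omega^n$ followed by $nm$ factors $T_j^{-1}$ with $1\le j<N$. So (R1) gives
$$\Theta R(\cdot,y)=\tau^{d_P}R(\cdot-ia_+\varepsilon,-y)=\tau^dY_1\cdots Y_nR(\cdot,-y).$$
Take the components with eigenvalue $Z^{-1}$ and use $\overline{V(y)}=V(-y)$. We get
$$\Theta E(\cdot,y)=\tau^d(Z_1\cdots Z_n)^{-1}E(\cdot,-y).$$
Apply $U_P$, which commutes with $\kappa$. This gives $\kappa E_P(\cdot,y)=\tau^{nm}(Z_1\cdots Z_n)^{-1}E_P(\cdot,-y)$, which is the claim for $\sigma=\varepsilon$. The general case follows from (4.3). ∎

## 5. An inversion formula

Define the bilinear form
$$\langle f,g\rangle=\int_{\mathbb R^N}fg\,\mu\,dx,\qquad \mu=WV=\prod_{j<k}\frac1{c(x_{jk}-ia_+)\,c(-x_{jk})}.$$
The weight $\mu$ is holomorphic near $\mathcal T$ and invariant under $\Omega$ and $\iota$. The product $v(x_{j,j+1})\mu$ is $s_j$-invariant. Hence $X_j$, $T_j$ (for $j<N$), $\iota$ and $L$ are symmetric for this form. The transpose of $\Omega$ is $\Omega^{-1}$, provided the $x_1$-contour can be raised by $a_+$.

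Write $\diamond$ for the formal transpose. Let $T'$ and $T''$ be the elements $T_w$ for the longest permutations of $\{1,\dots,N-1\}$ and $\{2,\dots,N\}$. Then $T_{w_0}=T'\,T_{N-1}\cdots T_1=T_{N-1}\cdots T_1\,T''$ and $\Omega T'=T''\Omega$. Hence $T_{w_0}^{-1}Y_NT_{w_0}=\Omega T_{N-1}\cdots T_1$, which means
$$LY_1=Y_1^\diamond L.\tag{5.1}$$

We will evaluate the form in two ways. Let $g$ be $P$-symmetric. Summing over cosets in Lemma 4.1 gives
$$\langle f,Lg\rangle=\tau^{-d_P}\int_{\mathcal C}W(y)\sum_\sigma(U_Pf)_\sigma(y)\,g_\sigma(-y)\,dy.\tag{5.2}$$
Also $\mu(u+i\theta)=\tilde W(u)V_P(u)$. So whenever the contour can be moved to $\mathbb R^N+i\theta$,
$$\langle f,g\rangle=\int_{\mathcal C_P}\tilde W(u)\,(g\cdot U_Pf)(u+i\theta)\,du.\tag{5.3}$$

Put
$$\Delta_M(x)=\prod_{j\ne k}\ \prod_{|l_1|,|l_2|,|l_3|\le M}\big(x_{jk}-i(l_1a_++l_2a_-+l_3b)\big)^M.$$
A *test function of order $M$* is a product $\Delta_Mh$, where $h$ is holomorphic on $\{|\operatorname{Im}x_j|<M\}$ and decays there faster than every exponential.

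Given $M$, each of $X_j^{\pm1}$, $T_j^{\pm1}$, $\Omega^{\pm1}$, $\iota$, $\kappa$ and $1/s(x_{jk})$ maps test functions of large enough order to test functions of order $M$. Only finitely many such operations occur below. So "test function" will mean one of sufficiently large order, and this order can be chosen uniformly on compact parameter sets. When a test function is paired with a tame function, it cancels all poles in the tubes we use, and contours may be moved freely.

Let $\mathcal Ef(y)=\langle f,E(\cdot,y)\rangle$. By Proposition 3.1,
$$\mathcal EX_j=Y_j\mathcal E,\qquad \mathcal ET_j=T_j\mathcal E,\qquad \mathcal EL=L\mathcal E,\qquad \mathcal EY_j^\diamond=Z_j\mathcal E.$$
On a given tube, $\mathcal Ef$ has only the poles (3.4). Once they are cleared, it is $O(e^{K|y|})$ with $K$ independent of $f$. Apply this to $(Y_j^\diamond)^{\pm l}f$ with $l$ large. We obtain:

**(D)** On a given tube, after its poles are cleared, $\mathcal Ef$ decays at any prescribed exponential rate if the order of $f$ is large enough. For $f=\Delta_Mh$ with $h$ fixed, this is locally uniform in the parameters.

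**Proposition 5.1.** *If $0<b<a_-$, then for test functions $f,g$,*
$$\langle\mathcal Ef,L\mathcal Eg\rangle=\tau^{-d}(a_+a_-)^N\langle f,g\rangle.$$

*Proof.* Call the left side $B(f,g)$. Clearly $B(T_jf,g)=B(f,T_jg)$.

By (P1) and (D), transforms of test functions are holomorphic and rapidly decreasing near $\mathcal T$. While $x_1$ is raised from $\mathbb R$ to $\mathbb R+ia_+$, both $x$ and $(x_2,\dots,x_{N+1})$ stay in $\mathcal T$. So $\Omega$ may be transposed between two such transforms. By (5.1),
$$B(X_1f,g)=\langle Y_1\mathcal Ef,L\mathcal Eg\rangle=\langle\mathcal Ef,LY_1\mathcal Eg\rangle=B(f,X_1g).$$
Since $X_{j+1}=T_jX_jT_j$, we get $B(pf,g)=B(f,pg)$ for polynomials $p(X)$.

Suppose first that $g$ is symmetric. By (3.1), $\mathcal Eg=\mathcal Rg$ and $U\mathcal Ef=\mathcal R(Uf)$. Then (R3) gives
$$B(f,g)=\tau^{-d}\int_{\mathcal C}W(y)\,\mathcal R(Uf)(y)\,\mathcal Rg(-y)\,dy=\tau^{-d}(a_+a_-)^N\int_{\mathcal C}W\,(Uf)\,g.$$
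The last integral is $\langle f,g\rangle$.

For general $g$, take a basis $p_1,\dots,p_{N!}$ of $\mathbb C[X]$ over the symmetric polynomials. The determinant $\det(wp_l)$ is a nonzero constant times a power of the Vandermonde determinant. Cramer's rule therefore gives $g=\sum_lp_lg_l$ with symmetric test functions $g_l$. Now $B(f,g)=\sum_lB(p_lf,g_l)$, and the symmetric case applies. ∎

## 6. Isometry and completeness

The constant $\beta=U_P1$ is a nonzero Laurent polynomial in $\tau$. So it vanishes for only finitely many $b\in(0,a_-)$.

**Proof of (b).** For a $P$-symmetric test function $f$ put
$$\hat f(u)=\int_{\mathcal C}W(y)\sum_\sigma\chi_\sigma(u,y)f_\sigma(-y)\,dy.$$
By self-duality of $E$ and (5.2), $\hat f(u)=\tau^{d_P+nm/2}(\mathcal ELf)(u+i\theta)$. The function $\mathcal ELf$ is $P$-symmetric.

*Step 1: a bilinear identity.* We claim that for $P$-symmetric test functions,
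$$\int_{\mathcal C_P}\tilde W\hat f\hat g\,du=(a_+a_-)^N\int_{\mathcal C}W(y)\sum_\sigma f_\sigma(-y)g_\sigma(y)\,dy.\tag{6.1}$$
First let $b<a_-$ and $\beta\ne0$. Proposition 5.1 gives
$$\langle\mathcal ELf,\mathcal ELg\rangle=\tau^{-d}(a_+a_-)^N\langle g,Lf\rangle.$$
Evaluate the left side by (5.3), as (P1) and (D) permit. Evaluate the right side by (5.2). Both sides acquire the factor $\beta\tau^{-d-d_P}$, and (6.1) follows.

Now write $f=\Delta_Mh_1$ and $g=\Delta_Mh_2$ with $h_1,h_2$ fixed. Suppose $a_+\ne a_-$, and fix a compact subinterval of $(0,a_-+a_+/2)$ that meets $(0,a_-)$. By (P2) and (D), for large $M$ both sides of (6.1) are holomorphic in $b$ near this subinterval. So (6.1) holds on all of it. Both sides are also continuous in $a_+$, which covers $a_+=a_-\ne b$.

*Step 2: positivity.* Take $f=\Delta_M\,p(y)e^{-y\cdot y}$ with $p$ a $P$-symmetric polynomial, and
$$g(y)=(Z_1\cdots Z_n)^{-1}\overline{f(-\bar y)}.$$
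By (4.3), $g_\sigma(y)=\overline{f_\sigma(-y)}$. The integrand defining $\hat g$ is symmetric in $y$, so we may replace $y$ by $-y$ in it. Lemma 4.2 then gives $\hat g=\overline{\hat f}$.

Put $\phi_\sigma(y)=f_\sigma(-y)/C(y)$, and let $\mathcal D$ be the space of all such $\phi$. The integral defining $\mathcal F\phi$ equals $(a_+a_-)^{-N/2}\tilde W^{1/2}\hat f$. So (6.1) says that $\|\mathcal F\phi\|=\|\phi\|$ on $\mathcal D$.

*Step 3: density.* Fix $M_0$, and take $M$ large compared with it. Suppose $k:\mathcal C\to\mathbb C^\Sigma$ annihilates $\mathcal D$, and $e^{-K|y|}\Delta_{M_0}k\in L^2$ for some $K$. We show that $k=0$.

The vector $(f_\sigma(y))_\sigma$ is obtained from $(f(y_{w_\sigma}))_\sigma$ by a triangular matrix, invertible almost everywhere. So the pairing of $k$ with $\phi$ can be written as $\int_{\mathbb R^N}fk'$, where $k'$ is $P$-symmetric and vanishes only if $k$ does. All moments of $\Delta_Me^{-y\cdot y}k'$ vanish, and its Fourier transform is entire. Hence $k'=0$.

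In particular $\mathcal D$ is dense, so $\mathcal F|_{\mathcal D}$ extends to an isometry $\mathcal F_1$. Let $h\in\mathcal H$ decay faster than every exponential. By Fubini's theorem and the preceding paragraph,
$$(\mathcal F_1^*h)_\sigma(y)=(a_+a_-)^{-N/2}\int_{\mathcal C_P}\overline{\Psi_\sigma(u,y)}\,h(u)\,du,\tag{6.2}$$
since the difference of the two sides annihilates $\mathcal D$. Taking $h$ compactly supported shows that $\mathcal F_1=\mathcal F$ on $C_c(\mathcal C;\mathbb C^\Sigma)$. ∎

**Proof of (c).** Let $g$ be a $P$-symmetric test function, and put $f=\kappa g$ and $h(u)=\tilde W(u)^{1/2}g(u+i\theta)$. By (5.3),
$$(\mathcal Eg)_\sigma(y)=\tau^{-nm/2}\int_{\mathcal C_P}\tilde W^{1/2}\,h\,\chi_\sigma(\cdot,y)\,du.$$
The same formula holds for $f$, with $\bar h$ in place of $h$. By (5.2), Lemma 4.2 and (6.2),
$$\langle\mathcal Ef,L\mathcal Eg\rangle=\beta\tau^{-d}(a_+a_-)^N\|\mathcal F^*h\|^2.$$
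By (5.3), $\langle f,g\rangle=\beta\|h\|^2$. Proposition 5.1 now gives $\|\mathcal F^*h\|=\|h\|$ when $\beta\ne0$.

For $g=\Delta_Mh_1$ with $h_1$ fixed, both norms are continuous in $b\in(0,a_-)$, by (P1) and (D). So the equality holds for all these $b$. The functions $h$ are dense in $\mathcal H$, by the moment argument of Step 3. Thus $\mathcal F^*$ is an isometry, and $\mathcal F$ is unitary. ∎

## 7. Scattering

**Proposition 7.1.** *Let $b$ be as in the theorem, and let $\mathcal O$ and $y$ be as in (R4). Let $u^\downarrow$ be the decreasing rearrangement of $u\in\mathcal C_P$. For some $\gamma>0$, uniformly for $u^\downarrow\in t\mathcal O$ as $t\to\infty$,*
$$\Psi_\sigma(u,y)=\sum_w\mathsf S_w(y)_{\sigma,\sigma(u)}\,e^{i\alpha u^\uparrow\cdot y_w}+O(e^{-\gamma t}).$$

*Proof.* Let $\xi$ range over points with $\operatorname{Re}\xi\in t\mathcal O$ and bounded imaginary part. Put $\pi_0(\xi)=e^{-\nu\sum_{j<k}\xi_{jk}}$. Write $\approx$ for equality up to $O(|\pi_0(\xi)|e^{-\gamma t})$ for some $\gamma>0$.

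*Step 1: asymptotics of $E$.* By (2.1), the error term in (R4) is polynomially bounded at such complex points. It is exponentially small at real points. Apply the two-constants theorem to $\zeta\mapsto\operatorname{Re}\xi+\zeta\operatorname{Im}\xi$ on the upper half of $|\zeta|<2$. This gives
$$R(\xi,y)\approx\pi_0(\xi)\sum_wC(y_w)e^{i\alpha\xi\cdot y_w}.$$

Let $f$ be obtained from $R$ by finitely many of the operators $T_j^{\pm1},\Omega^{\pm1}$. By (2.1), $f$ is $O(t^K|\pi_0(\xi)|)$ at every permutation of $\xi$. Also $v(z)\to\tau^{\pm1}$ exponentially as $\operatorname{Re}z\to\pm\infty$. So $T_j^{\pm1}f\approx\tau^{\pm1}s_jf$ at those permuted points where $\operatorname{Re}x_{j,j+1}\to\pm\infty$. Iterating,
$$(T_wf)(\xi)\approx\tau^{\ell(w)}f(\xi_w),\qquad (Y_jf)(\xi)\approx\tau^{2j-N-1}f(\xi-ia_+\mathbf e_j).$$
The second formula acts on $\pi_0(\xi)e^{i\alpha\xi\cdot y_w}$ as multiplication by $Z_{w(j)}$. Hence (3.3) gives
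$$E(\xi,y)\approx E^\infty(\xi,y):=\frac{C(y)}{V(y)}\,\pi_0(\xi)\,e^{i\alpha\xi\cdot y}.$$
The first formula and $T^xE=T^yE$ then give $E(\xi_w,y)\approx\tau^{-\ell(w)}T^y_{w^{-1}}E^\infty(\xi,y)$.

Let $\rho$ be $\sigma(u)$ reversed, and take $\xi=u^\downarrow+ia_+\rho/2$. Then $u+i\theta=\xi_{w_\rho}$, and
$$\chi_\sigma(u,y)\approx\tau^{nm/2-\ell(w_\rho)}e^{\pi\sigma\cdot y/a_-}\,\big(\bar T_{w_\sigma}U_PT_{w_\rho^{-1}}\big)^yE^\infty(\xi,y).\tag{7.1}$$

*Step 2: a Hecke algebra coefficient.* For $h$ in the finite Hecke algebra, let $\lambda(h)$ be the coefficient of $T_{w_0}$ in the basis $(T_w)$. Checking on this basis gives $\lambda(T_jh)=\lambda(hT_{N-j})$. We claim that
$$\lambda(\bar T_wT_{w'})=\delta_{ww',w_0}.$$
Use induction on $\ell(w)$. If $w=s_jw''$ is longer than $w''$, the left side equals $\lambda(\bar T_{w''}T_{w'}T_{N-j}^{-1})$. The product $T_{w'}T_{N-j}^{-1}$ is $T_{w's_{N-j}}$, plus a multiple of $T_{w'}$ when $w's_{N-j}$ is longer than $w'$. The first term gives the claimed value. The second could contribute only if $w''w'=w_0$. But then $\ell(w's_{N-j})=d-\ell(w)<\ell(w')$, so that term is absent. This proves the claim.

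The equation $w_\sigma pw_\rho^{-1}=w_0$ with $p\in P$ holds exactly when $\sigma=\sigma(u)$ and $p=w_P$. By (3.1),
$$\lambda(\bar T_{w_\sigma}U_PT_{w_\rho^{-1}})=\delta_{\sigma,\sigma(u)}.$$

*Step 3: the plane waves.* Among the operators $T_w$, only $T_{w_0}$ contains the permutation $w_0$, and it does so with coefficient $V(y_{w_0})$. Hence the term of (7.1) with frequency $y_{w_0}$ is
$$\delta_{\sigma,\sigma(u)}\,\tau^{nm/2-\ell(w_\rho)}e^{\pi\sigma\cdot y/a_-}\,C(-y)\,\pi_0(\xi)\,e^{i\alpha\xi\cdot y_{w_0}}.$$
Now
$$\pi_0(\xi)=\tau^{\ell(w_\rho)-nm/2}\pi_0(u^\downarrow),\qquad e^{i\alpha\xi\cdot y_{w_0}}=e^{-\pi\sigma(u)\cdot y/a_-}e^{i\alpha u^\uparrow\cdot y}.$$
The asymptotics of $G$ give $\tilde W(u)^{1/2}\pi_0(u^\downarrow)=1+O(e^{-\gamma t})$.

So, up to $O(e^{-\gamma t})$, $\Psi_\sigma$ is a combination of the waves $e^{i\alpha u^\uparrow\cdot y_w}$, and the coefficient for $w=\mathrm{id}$ is $\delta_{\sigma,\sigma(u)}$. This holds for every ordering of $y$. The relation $\Psi(u,y)=\mathsf S_w(y)\Psi(u,y_w)$ therefore determines the other coefficients. ∎

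**Proof of (d).** By density, take $\phi\in C_c^\infty(\mathcal C;\mathbb C^\Sigma)$. Since $\omega''>0$, the set $\alpha^{-1}\nabla\mathsf E(\operatorname{supp}\phi)$ has a compact neighbourhood $\mathcal O\subset\mathcal C$. For $t<0$ put $\mathcal Q_t=\{u:u^\uparrow\in t\mathcal O\}$.

By Plancherel's theorem and integration by parts, the norm of $\mathcal J_-e^{-it\mathsf E}\phi$ on $\mathcal Q_t$ tends to $\|\phi\|$ as $t\to-\infty$. Its norm off $\mathcal Q_t$ tends to $0$.

The set $\mathcal Q_t$ has volume $O(|t|^N)$, so the error in Proposition 7.1 is negligible in $L^2(\mathcal Q_t)$. For $w\neq\mathrm{id}$, the $y$-gradient of the phase $\alpha u^\uparrow\cdot y_w-t\mathsf E(y)$ is bounded below by a multiple of $|t|$ on $\mathcal Q_t\times\operatorname{supp}\phi$. Those waves therefore contribute $O(|t|^{-K})$ for every $K$. Hence
$$\|(\mathcal F-\mathcal J_-)e^{-it\mathsf E}\phi\|_{L^2(\mathcal Q_t)}\to0.$$
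In particular, the norm of $\mathcal Fe^{-it\mathsf E}\phi$ on $\mathcal Q_t$ tends to $\|\phi\|$. Since $\mathcal F$ is an isometry, its norm off $\mathcal Q_t$ tends to $0$. This proves the first limit.

For $t\to+\infty$, use $\mathcal Q_t=\{u:u^\downarrow\in t\mathcal O\}$. Now only $w=w_0$ survives, and it contributes $\mathcal J_+\mathsf S_{w_0}^Te^{-it\mathsf E}\phi$. Since $\mathsf S_{w_0}$ is unitary, the same argument proves the second limit. ∎
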